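\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ubd}{\overline{\dim}_B}

\begin{document}

\title[Compensation functions and slices of carpets]
{Truncated compensation functions and Furstenberg's slicing problem for carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact set invariant under the toral endomorphism $(x,y)\mapsto(nx,my)$, where $\log m/\log n$ is irrational. When $K$ is a product, Shmerkin and Wu proved that every line not parallel to an axis meets $K$ in dimension at most $\max\{0,\dim K-1\}$. It has been asked whether the same holds for Bedford--McMullen carpets. We show that it fails, both for Hausdorff and for box dimension, and we find the optimal substitute. For Hausdorff dimension the inequality holds whenever $\dim_HK\le1/2$ or $\dim_HK\ge3/2$, and it fails for a dense set of dimensions in between. Our upper bounds apply to every compact invariant set and improve those of Algom and Wu. They are obtained by truncating the fibre-counting potential that replaces a saturated compensation function for a factor map between subshifts.
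\end{abstract}
\maketitle

\section{Introduction}

Let $n>m\ge2$ be integers such that $\theta=\log m/\log n$ is irrational, and let $T(x,y)=(nx\bmod1,\,my\bmod1)$. A compact $T$-invariant set $K$ is coded by a subshift $X$ whose symbols are pairs of digits. Forgetting the first digit gives a factor map $\pi:X\to Y$. If $X$ is the full shift on some of the symbols, then $K$ is a \emph{Bedford--McMullen carpet} \cite{Be,Mc}. A line is \emph{oblique} if it is parallel to neither axis. If $K$ is a product, then every oblique line $\ell$ satisfies
\begin{align}
\dim_H(K\cap\ell)&\le\max\{0,\dim_HK-1\},\label{QH}\\
\ubd(K\cap\ell)&\le\max\{0,\dim_BK-1\}.\label{QB}
\end{align}
The first inequality was conjectured by Furstenberg \cite{Fu}, and both were proved independently by Shmerkin \cite{Sh} and Wu \cite{Wu}. The slicing problem for carpets asks whether they hold for all Bedford--McMullen carpets (see Fraser's survey \cite{Fr} and \cite{AW1}).

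For such a carpet, let $a$ be the dimension of the largest horizontal fibre and $b$ the dimension of the projection to the vertical axis. Then $a+b$ is the Assouad, or star, dimension of $K$ \cite{Mac}. Algom \cite{Al} proved that $\ubd(K\cap\ell)\le\max\{0,a+b-1\}$. Algom and Wu \cite{AW1} improved this to
\begin{equation}\label{AW}
\dim(K\cap\ell)\le\max\Big\{0,\ \frac{\dim K}{a+b}\,(a+b-1)\Big\},
\end{equation}
where $\dim$ is either Hausdorff or packing dimension. In \cite{AW2} they showed that, for many carpets, some oblique slices have star dimension $a+b-1$. To our knowledge (\ref{AW}) is the best estimate available. It gives (\ref{QH}) only when $a+b\le1$ or when all nonempty rows have the same size.

In this paper we solve the problem. We prove that
\begin{align}
\dim_H(K\cap\ell)&\le\max\Big\{0,\ \dim_HK-1,\ \frac{a+b-1}{2}\Big\},\label{IH}\\
\ubd(K\cap\ell)&\le\max\Big\{0,\ \dim_BK-1,\ \frac{a+b-1}{1+\theta}\Big\},\label{IB}
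\end{align}
and we extend these bounds to arbitrary subshifts (Theorem \ref{upper}). We then construct carpets for which the third terms are asymptotically attained (Theorem \ref{sharp}). Thus (\ref{QH}) and (\ref{QB}) are false in general. There are even carpets of box dimension less than one with an oblique slice of positive Hausdorff dimension. On the other hand, (\ref{QH}) holds for every compact invariant set whose dimension lies outside $(1/2,3/2)$, and this interval cannot be shortened (Corollary \ref{universal}). An explicit counterexample has seven digits, and the line is the diagonal (Example \ref{seven}).

Our upper bounds are related to the theory of compensation functions, which was begun by Boyle and Tuncel \cite{BT} and Walters \cite{Wa}. A saturated compensation function is a potential, depending only on the point of $Y$, that cancels the entropy of the fibres of $\pi$. A continuous one need not exist. Yayama \cite{Ya} showed that a measurable one always does, that for an irreducible shift of finite type it can be computed from the subadditive sequence $\log|\pi^{-1}[y_1\cdots y_N]|$, and that this sequence determines $\dim_HK$. We use the same sequence, but we truncate it from below. The weights that it defines then have Frostman exponent one at every scale, which is what a projection argument requires. The cost of the truncation is the third term in (\ref{IH}) and (\ref{IB}).

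Several other ingredients are borrowed. The passage from a slice to a stationary process over an irrational rotation is due to Furstenberg \cite{Fu}. The idea of exploiting the zero entropy of this rotation is due to Wu \cite{Wu}; see also Austin's proof \cite{Au} of the Shmerkin--Wu theorem. The average over directions is Kaufman's argument \cite{Ka} for Marstrand's projection theorem. The choice of good scales is McMullen's \cite{Mc}, and digit frequencies were first combined with slicing estimates in \cite{AW1}. We do not assume any earlier slicing theorem in proving the upper bounds.

\section{Background}

Let $X$ be a one-sided subshift on the symbols $\{0,\dots,n-1\}\times\{0,\dots,m-1\}$, and write its points as $\xi=((x_i,y_i))_{i\ge1}$. Let $\pi(\xi)=(y_i)_{i\ge1}$ and $Y=\pi(X)$. Define
\[
\chi(\xi)=\Big(\sum_{i\ge1}x_in^{-i},\ \sum_{i\ge1}y_im^{-i}\Big),\qquad K=\chi(X)\subset[0,1]^2 .
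\]
Modulo one, every compact $T$-invariant set has this form. We assume throughout that $\theta$ is irrational.

Let $B_N(X)$ and $B_N(Y)$ be the sets of allowable words of length $N$. For $J\in B_N(Y)$, let $\varphi(J)=|\pi^{-1}[J]|$ be the number of words of $B_N(X)$ lying over $J$. Since $\varphi(JJ')\le\varphi(J)\varphi(J')$, the following limits exist, with $J$ ranging over $B_N(Y)$:
\begin{equation}\label{constants}
\begin{aligned}
a&=\lim_{N\to\infty}\frac1N\log_n\max_J\varphi(J),&
d_H&=\lim_{N\to\infty}\frac1N\log_m\sum_J\varphi(J)^\theta,\\
b&=\lim_{N\to\infty}\frac1N\log_m|B_N(Y)|,&
d_B&=(1-\theta)b+\lim_{N\to\infty}\frac1N\log_n\sum_J\varphi(J).
\end{aligned}
\end{equation}
Clearly $a,b\le1$ and $\max\{a,b\}\le d_H\le a+b$. For a Bedford--McMullen carpet, each limit equals its term with $N=1$.

\begin{theorem}\label{known}(See Sections 2.3 and 3.1 of \cite{ZF}.)
For every subshift $X$ we have $\dim_HK=d_H$. If $X$ has weak specification, for instance if it is an irreducible shift of finite type, then $\dim_BK=d_B$.
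\end{theorem}

For full shifts this is due to Bedford and McMullen. The formula for $\dim_HK$ appears in \cite{Ya} for irreducible shifts of finite type, and follows in general from \cite{KP} and \cite{Fe}. We also use Frostman's lemma, the mass distribution principle and Marstrand's slicing theorem \cite{Mat}. The last implies that if $\dim_HK>1$, then there are oblique lines with $\dim_H(K\cap\ell)$ arbitrarily close to $\dim_HK-1$ or larger.

From now on $\log$, the entropy $H$ and the mutual information $I$ are taken to base $m$. We need two standard consequences of Jensen's inequality. First, if a random variable $W$ takes values in a finite set $\mathcal S$ and $q$ is a positive weight on $\mathcal S$, then
\begin{equation}\label{gibbs}
H(W)\le\E[-\log q(W)]+\log q(\mathcal S),\qquad q(\mathcal S)=\sum_{w\in\mathcal S}q(w).
\end{equation}
Second, let $\tau$ be another random variable and let $\tilde\tau$ be a copy of $\tau$ that is independent of $W$. If $\log R$ is bounded and measurable, then
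\begin{equation}\label{DV}
\E\log R(W,\tau)\le I(W;\tau)+\log\E R(W,\tilde\tau).
\end{equation}
This is the Donsker--Varadhan inequality. To obtain it, apply Jensen's inequality to $\E\log(R/\varrho)$, where $\varrho$ is the density of the law of $(W,\tau)$ with respect to that of $(W,\tilde\tau)$.

\section{Truncated Compensation Functions and Entropy Along Lines}\label{main}

In this section $X=\Gamma^{\N}$ is a full shift. Let $\Lambda=B_1(Y)$ be the set of nonempty rows, so that row $j\in\Lambda$ contains $\varphi(j)$ symbols. Here $-\ln\varphi(y_1)$ is a saturated compensation function, because the weights $1/\varphi(j)$ sum to one over row $j$. We allow smaller weights $n^{-v(j)}$.

\begin{definition}\label{adm}
A pair $(v,\beta)$ of real functions on $\Lambda$ is \emph{admissible} if
\[
\text{(i) } v\ge\log_n\varphi,\qquad
\text{(ii) } \sum_{j\in\Lambda}m^{-\beta(j)}\le1,\qquad
\text{(iii) } \min v+\min\beta\ge1 .
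\]
\end{definition}

Put $\delta=\log2$ and
\[
S_H=\max\Big\{0,\,d_H-1,\,\frac{a+b-1}2\Big\},\qquad
S_B=\max\Big\{0,\,d_B-1,\,\frac{a+b-1}{1+\theta}\Big\}.
\]

\begin{lemma}\label{trunc}
\begin{enumerate}
\item Let $c=S_H+1-b$ and $v=\max\{\log_n\varphi,c\}$. Then $(v,\,S_H+1+\delta-v)$ is admissible.
\item Let $c=S_B+1-b$ and $v=\max\{\log_n\varphi,c\}$. Then $(v,\,b+\delta-(v-c)/\theta)$ and $(v,b)$ are admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) is clear, and $c\le v\le\max\{a,c\}$ in both cases.

In (1), condition (ii) holds because
\[
\sum_jm^{v(j)}\le\sum_j\varphi(j)^\theta+|\Lambda|m^c=m^{d_H}+m^{S_H+1}\le2m^{S_H+1}.
\]
Since $a-c=a+b-1-S_H\le S_H$, we have $\max v-\min v\le S_H$. This gives (iii).

In (2), we have $\sum_j\varphi(j)=n^{d_B-(1-\theta)b}\le n^{\theta b+c}$ and $|\Lambda|n^c=n^{\theta b+c}$. Hence
\[
\sum_jm^{v(j)/\theta}=\sum_jn^{v(j)}\le2n^{\theta b+c}=2m^{b+c/\theta},
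\]
which is (ii) for the first pair. Since $a-c\le\theta S_B$, the sum in (iii) is at least $c+b-S_B=1$. The pair $(v,b)$ satisfies (ii) because $|\Lambda|=m^b$, and (iii) because $c+b\ge1$.
\end{proof}

For an integer $k\ge0$ write $k'=\lfloor\theta k\rfloor$, and let
\[
Q_k(\xi)=(x_1,\dots,x_{k'};\,y_1,\dots,y_k).
\]
We regard $Q_k$ also as a partition of $X$, with $Q_0$ trivial. The map $\chi$ sends each atom into a rectangle of diameter at most $(n+1)m^{-k}$. The following inequality is the source of all our upper bounds.

\begin{theorem}\label{entropy}
Let $\ell$ be an oblique line, $(v,\beta)$ an admissible pair and $\epsilon>0$. For all sufficiently large $s$, all $0\le r\le s$ and all Borel probability measures $\lambda$ on $\chi^{-1}(\ell)$,
\begin{equation}\label{entineq}
H_\lambda(Q_s)-H_\lambda(Q_r)\le\int\Big(\sum_{r<i\le s}(\beta(y_i)-1)+\frac1\theta\sum_{r'<i\le s'}v(y_i)\Big)d\lambda+\epsilon s .
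\end{equation}
\end{theorem}

We first list the digits in the order in which the partitions $Q_k$ reveal them. Let $\A$ be the set of triples $(\omega,x,y)$ such that $y\in\Lambda$ and either $(x,\omega)\in\Gamma$ or $\omega=x=*$. Define $W_k:X\to\A$ by
\[
W_k=\begin{cases}(y_{k'},x_{k'},y_k)&\text{if }k'>(k-1)',\\(*,*,y_k)&\text{otherwise.}\end{cases}
\]
Then $(W_1,\dots,W_k)$ generates the partition $Q_k$. Put $f(\omega,x,y)=\beta(y)+v(\omega)/\theta$, where $v(*)=0$.

Let $w=w_1\cdots w_p\in\A^p$, with $w_i=(\omega_i,x_i,y_i)$. Let $e_i$ be the number of indices $h\le i$ with $\omega_h\ne*$. We call $w$ \emph{balanced} if $|e_i-\theta i|<1$ for all $i\le p$. Every word $W_{k+1}\cdots W_{k+p}$ is balanced. The \emph{class} $[w]$ is the set of words in $\A^p$ with the same entries $\omega_1,\dots,\omega_p$ as $w$. Define a weight and a point of the square by
\[
q(w)=m^{-f(w_1)-\cdots-f(w_p)},\qquad
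z(w)=\Big(\sum_{i:\,\omega_i\ne*}x_in^{-e_i},\ \sum_{i=1}^py_im^{-i}\Big).
\]
Let $t\ne0$ be the slope of $\ell$ and put $C_0=2(1+|t|n^2)$. For $\tau\in[0,1)$ let $\Pi_\tau(x,y)=y-tn^\tau x$, and define
\[
R(w,\tau)=q\big(\{\tilde w\in[w]:|\Pi_\tau(z(\tilde w)-z(w))|\le C_0m^{-p}\}\big).
\]
Thus $R(w,\tau)\ge q(w)>0$. Since $\Pi_\tau(u)$ is monotone in $\tau$ for each $u\in\R^2$, the function $R(w,\cdot)$ has finitely many discontinuities.

\begin{lemma}\label{marstrand}
There is a constant $C$ such that, for every $p$ and every balanced $w\in\A^p$,
\[
\int_0^1R(w,\tau)\,d\tau\le C(p+1)m^{-p}.
\]
\end{lemma}

\begin{proof}
The constants $C_1,C_2$ below do not depend on $p$ or $w$. By (i) and (ii), the weights $m^{-f}$ of the letters with a prescribed entry $\omega$ sum to at most one. Hence the words of $[w]$ with a prescribed prefix of length $i$ have total weight at most
\[
m^{-i\min\beta}\,n^{-e_i\min v}\le n^{\min v}\,m^{-i}.
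\]
Here we used $e_i>\theta i-1$, $\min v\ge0$ and (iii). The points $z(\tilde w)$ of these words lie in one cell of the grid $n^{-e_i}\Z\times m^{-i}\Z$, and different prefixes give different cells. The sides of the cells are at least $m^{-i}/n$, so a disc of radius $2m^{-i}$ meets a bounded number of them. Therefore
\begin{equation}\label{frost}
q\big(\{\tilde w\in[w]:|z(\tilde w)-z(w)|\le2m^{-i}\}\big)\le C_1m^{-i},\qquad0\le i\le p .
\end{equation}

Next, for $u=(u_1,u_2)\ne0$ and $\eta>0$,
\begin{equation}\label{trans}
\mathrm{Leb}\{\tau\in[0,1):|\Pi_\tau(u)|\le\eta\}\le C_2\,\eta/|u| .
\end{equation}
To see this we may assume that $\eta\le|u|/2$ and that the set is nonempty. Then $|u|\le\eta+(1+|t|n)|u_1|$, so $|u_1|\ge|u|/(2+2|t|n)$. The derivative of $\Pi_\tau(u)$ has constant sign and absolute value at least $|tu_1|\ln n$, and (\ref{trans}) follows.

All the distances $|z(\tilde w)-z(w)|$ are less than $2$. Divide $[w]$ into $p+1$ groups, according to whether this distance is at most $2m^{-p}$ or lies in $(2m^{-i-1},2m^{-i}]$ for some $0\le i<p$. By (\ref{frost}) and (\ref{trans}), each group contributes $O(m^{-p})$ to the integral.
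\end{proof}

The next lemma is a special case of the Abramov--Rokhlin formula. We include the short proof.

\begin{lemma}\label{zero}
Let $P$ be a probability measure on $\T\times\A^{\N}$ that is invariant under $(\tau,w)\mapsto(\tau+\theta,\sigma w)$, where $\sigma$ is the shift. Then $I_P(w_1\cdots w_p;\tau)=o(p)$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Let $h=\lim_pH_P(w_1\cdots w_p)/p$, and let $\mathcal C$ be a finite partition of $\T$ into arcs. Any $g$ translates of $\mathcal C$ generate at most $g|\mathcal C|$ atoms. Conditioning on the atoms of $\mathcal C$ that contain $\tau,\tau+p\theta,\dots,\tau+(g-1)p\theta$, and using invariance, we get
\[
H_P(w_1\cdots w_{gp})\le\log(g|\mathcal C|)+g\,H_P(w_1\cdots w_p\mid\mathcal C).
\]
Divide by $g$, let $g\to\infty$, and then refine $\mathcal C$. This gives $ph\le H_P(w_1\cdots w_p\mid\tau)$. Hence the mutual information is at most $H_P(w_1\cdots w_p)-ph=o(p)$.
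\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
For a probability measure $\lambda$ on $\chi^{-1}(\ell)$ put
\[
\Delta_k(\lambda)=H_\lambda(Q_{k+1})-H_\lambda(Q_k)+1-\int f(W_{k+1})\,d\lambda .
\]
These numbers are bounded uniformly in $k$ and $\lambda$, and (\ref{entineq}) says that $\sum_{r\le k<s}\Delta_k(\lambda)\le\epsilon s$. Suppose that it fails for a sequence $(\lambda_j,r_j,s_j)$ with $s_j\to\infty$. Then $L_j=s_j-r_j\to\infty$ and
\begin{equation}\label{contra}
\frac1{L_j}\sum_{r_j\le k<s_j}\Delta_k(\lambda_j)>\epsilon .
\end{equation}
Let $\tau_k=\theta k-k'\in[0,1)$. Let $P_j$ be the average, over $r_j\le k<s_j$, of the law of $(\tau_k,(W_{k+i})_{i\ge1})$ under $\lambda_j$. Passing to a subsequence, we may assume that $P_j$ converges weakly to a measure $P$ on $\T\times\A^{\N}$. This measure is invariant in the sense of Lemma \ref{zero}, and $w_1\cdots w_p$ is balanced $P$-almost surely for each $p$. Since $\theta$ is irrational, $\tau$ is uniformly distributed under $P$.

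Fix $p$, and write $V_k=W_{k+1}\cdots W_{k+p}$. Let $k$ be so large that $(k+p)'\le k$, and fix an atom of $Q_k$ that meets $\chi^{-1}(\ell)$. Let $\mathcal S$ be the set of values taken by $V_k$ on this intersection. The first entries of the letters of $V_k$ are determined by $y_1,\dots,y_k$, so $\mathcal S$ lies in a single class. For $\xi$ in the intersection, consider the magnified point
\[
\tilde z(\xi)=\Big(\sum_{i\ge1}x_{k'+i}\,n^{-i},\ \sum_{i\ge1}y_{k+i}\,m^{-i}\Big).
\]
Since $\chi(\xi)\in\ell$ and $m^kn^{-k'}=n^{\tau_k}$, the number $\Pi_{\tau_k}(\tilde z(\xi))$ depends only on the atom. The coordinates of $\tilde z(\xi)-z(V_k(\xi))$ lie in $[0,nm^{-p}]$ and $[0,m^{-p}]$ respectively. It follows that $|\Pi_{\tau_k}(z(\tilde w)-z(w))|\le C_0m^{-p}$ for all $w,\tilde w\in\mathcal S$. Thus $q(\mathcal S)\le R(w,\tau_k)$ for every $w\in\mathcal S$.

Apply (\ref{gibbs}) on each atom and average. We obtain
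\[
H_\lambda(Q_{k+p})-H_\lambda(Q_k)\le\int\Big(\sum_{i=1}^pf(W_{k+i})+\log R(V_k,\tau_k)\Big)d\lambda,
\]
that is,
\[
\sum_{i=0}^{p-1}\Delta_{k+i}(\lambda)\le p+\int\log R(V_k,\tau_k)\,d\lambda .
\]
Take $\lambda=\lambda_j$ and average over $r_j\le k<s_j$. The small values of $k$ and the ends of the interval cause an error $O_p(1/L_j)$. The function $\log R(w_1\cdots w_p,\tau)$ is bounded and continuous $P$-almost everywhere. Letting $j\to\infty$ and using (\ref{contra}), we get
\[
p\epsilon\le p+\int\log R(w_1\cdots w_p,\tau)\,dP .
\]
By (\ref{DV}) and Lemma \ref{marstrand}, the right side is at most
\[
I_P(w_1\cdots w_p;\tau)+\log\big(C(p+1)\big).
\]
This is $o(p)$ by Lemma \ref{zero}, a contradiction.
\end{proof}

\section{Applications---dimensions of slices}\label{applications}

We return to an arbitrary subshift, with the constants defined in (\ref{constants}).

\begin{theorem}\label{upper}
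Let $X$ be a subshift, $K=\chi(X)$, and $\ell$ an oblique line. Then
\begin{align}
\dim_H(K\cap\ell)&\le\max\Big\{0,\ \dim_HK-1,\ \frac{a+b-1}2\Big\},\label{UH}\\
\ubd(K\cap\ell)&\le\max\Big\{0,\ d_B-1,\ \frac{a+b-1}{1+\theta}\Big\}.\label{UB}
\end{align}
\end{theorem}

\begin{proof}
We first assume that $X$ is a full shift and prove the bounds $S_H+\delta$ and $S_B+\delta$. We may suppose that $\ell$ meets $K$.

Let $0<\gamma<\dim_H(K\cap\ell)$. Take a Frostman measure of exponent $\gamma$ on $K\cap\ell$, and lift it to a probability measure $\lambda$ on $\chi^{-1}(\ell)$. Every atom of $Q_s$ has measure $O(m^{-\gamma s})$, so $H_\lambda(Q_s)\ge\gamma s-O(1)$. Let $v$ be as in Lemma \ref{trunc} (1), and put
\[
\psi(s)=\frac1s\int\sum_{i\le s}v(y_i)\,d\lambda .
\]
Theorem \ref{entropy} with $r=0$ gives
\[
\gamma\le S_H+\delta-\psi(s)+\psi(s')+o(1)\qquad(s\to\infty).
\]
If $\gamma>S_H+\delta$, there is $\eta>0$ such that $\psi(s')\ge\psi(s)+\eta$ for all large $s$. Iterating the map $s\mapsto s'$ from a sufficiently large $s$ then contradicts the boundedness of $\psi$. Hence $\dim_H(K\cap\ell)\le S_H+\delta$.

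Now let $M_s$ be the number of atoms of $Q_s$ that meet $\chi^{-1}(\ell)$. Choose one point of $\chi^{-1}(\ell)$ in each, and let $\lambda$ be uniform on these points, so that $H_\lambda(Q_s)=\log M_s$. Let $c$ and $v$ be as in Lemma \ref{trunc} (2). Apply Theorem \ref{entropy} to the first pair of that lemma between the levels $0$ and $s'$, and to the pair $(v,b)$ between the levels $s'$ and $s$. When the two inequalities are added, the terms $v(y_i)$ cancel, and we get
\[
\log M_s\le s'\Big(b+\delta+\frac c\theta\Big)+(s-s')b-s+o(s)=(S_B+\theta\delta)s+o(s).
\]
The set $K\cap\ell$ is covered by $M_s$ rectangles of diameter $O(m^{-s})$. Hence $\ubd(K\cap\ell)\le S_B+\delta$.

Finally, let $X$ be any subshift. Read each word of $B_N(X)$ as a pair of digits in the bases $n^N$ and $m^N$. These digits define a Bedford--McMullen carpet $K_N\supset K$ with the same $\theta$, whose row sizes are the fibre counts $\varphi(J)$, $J\in B_N(Y)$. The four constants of $K_N$ are the $N$-th terms in (\ref{constants}), and its value of $\delta$ is $(\log2)/N$. Apply the two bounds to $K_N$, let $N\to\infty$, and use Theorem \ref{known}.
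\end{proof}

\begin{remark}
If $X$ is a product, then $d_H=d_B=a+b$, and Theorem \ref{upper} reduces to the theorem of Shmerkin and Wu. Now consider a Bedford--McMullen carpet with $a+b>1$ whose nonempty rows do not all have the same size. Then $\max\{a,b\}<d_H<a+b$ and $\max\{b,\,a+(1-\theta)b\}<d_B<a+b$. Consequently
\[
\frac{a+b}2<d_H<a+b,\qquad\frac{a+b}{1+\theta}<d_B<a+b .
\]
Since $\dim_PK=d_B$, both bounds of Theorem \ref{upper} are strictly smaller than the corresponding bounds in (\ref{AW}).
\end{remark}

We next show that the third terms are necessary. The carpets have one large row. We let the vertical digits stay in this row on alternate ranges of positions, and use the freedom gained in the horizontal digits while the vertical digits vary on the other ranges.

\begin{theorem}\label{sharp}
Let $\theta_0\in(0,1)$ and $a_0,b_0\in(0,1]$ with $a_0+b_0>1$, and let $\max\{a_0,b_0\}\le d_0\le a_0+b_0$. For every $\epsilon>0$ there is a Bedford--McMullen carpet $K$, with $\theta$ irrational, such that $\theta$, $a$, $b$, $\dim_HK$ and $\dim_BK$ are within $\epsilon$ of
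\[
\theta_0,\quad a_0,\quad b_0,\quad d_0,\quad\max\{d_0,\ a_0+(1-\theta_0)b_0\}
\]
respectively, and there are lines $\ell_1,\ell_2$ of slope one with
\[
\dim_H(K\cap\ell_1)\ge\frac{a_0+b_0-1}2-\epsilon,\qquad
\dim_P(K\cap\ell_2)\ge\frac{a_0+b_0-1}{1+\theta_0}-\epsilon .
\]
\end{theorem}

\begin{proof}
For a large integer $j$ put $h=\lceil j/\theta_0\rceil$, $m=6^j$, $n=2\cdot6^h$ and $\kappa=(h+1)/j$. Then $\theta=j/(h+\log_62)$ is irrational and $\kappa\theta>1$. As $j\to\infty$ we have $\theta\to\theta_0$ and $\kappa\theta\to1$. Since $n$ divides $6^{h+1}$, positive integers $u,k$ satisfy
\begin{equation}\label{divides}
n^u\mid m^k\quad\text{whenever }\kappa u\le k .
\end{equation}
Let the rows be $0\le y<\lceil m^{b_0}\rceil$. Row $0$ consists of the digits $0\le x<\lceil n^{a_0}\rceil$, and every other row consists of the digits $0\le x<\lceil n^{d_0-b_0}\rceil$. By (\ref{constants}), the constants $a,b,d_H,d_B$ converge to the stated values as $j\to\infty$.

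Fix an odd integer $g\ge1$ and let $\rho=\theta^{-1/g}$. Take $j$ so large that $\rho>\kappa\theta$. For even $i\ge0$ put $k_i=\lfloor\rho^{i+g+1}\rfloor$, and define sets of positions
\[
I_i=\big(\lceil\rho^i\rceil,\ k_i/\kappa\big]\cap\N,\qquad
J_i=\big(\rho^{i+g},\ \rho^{i+g+1}\big]\cap\N .
\]
Since $k_i/\kappa\le\theta k_i\le\rho^{i+1}$, we have $I_i\subset(\rho^i,\rho^{i+1}]$. As $g$ is odd, all the sets $I_i$ and $J_i$ are pairwise disjoint.

Let $\mathcal X_i$ be the set of sums $\sum_{k\in I_i}x_kn^{-k}$ with every $x_k$ in row $0$. Let $\mathcal Y_i$ be the set of sums $\sum_{k\in J_i}y_km^{-k}$ with every $y_k$ a nonempty row. By (\ref{divides}), both sets lie in $m^{-k_i}\Z$. Both also lie in $[0,m^{-\lfloor\rho^{i+g}\rfloor})$, because $n^{\rho^i}=m^{\rho^{i+g}}$. Hence $y-x$ takes fewer than $2m^{|J_i|}$ values on $\mathcal X_i\times\mathcal Y_i$. Let $c_i$ be a most frequent value and put
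\[
\mathcal Z_i=\{(x,y)\in\mathcal X_i\times\mathcal Y_i:y-x=c_i\}.
\]
We have $|J_i|=(\rho-1)\rho^{i+g}+O(1)$ and $|I_i|/\theta=(\rho/(\kappa\theta)-1)\rho^{i+g}+O(1)$, where the errors are bounded in $i$. Therefore
\[
\log|\mathcal Z_i|\ge\frac{a|I_i|}\theta+(b-1)|J_i|-\log2=\alpha|J_i|+O(1),
\]
where
\[
\alpha=a\,\frac{\rho/(\kappa\theta)-1}{\rho-1}+b-1 .
\]
For fixed $g$ we have $\alpha\to a_0+b_0-1$ as $j\to\infty$, so we may assume that $\alpha>0$.

Choose $z_i\in\mathcal Z_i$ independently and uniformly, and let $z=\sum_iz_i$. At a position in some $I_i$, the vertical digit of $z$ is $0$ and the horizontal digit belongs to row $0$. At every other position the horizontal digit is $0$, which belongs to every nonempty row. Thus $z\in K$. Moreover $z$ lies on the line $\ell$ given by $y=x+\sum_ic_i$.

Let $\mu$ be the law of the second coordinate of $z$. The digits of this coordinate in $J_i$ determine $z_i$. Summing a geometric series gives
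\[
|J_0|+|J_2|+\cdots+|J_i|=\frac{\rho}{\rho+1}\,k_i+O(i+1).
\]
Hence every interval of length at most $m^{-k_i}$ has $\mu$-measure at most $m^{-\alpha\rho k_i/(\rho+1)+O(i+1)}$. Since $k_{i+2}/k_i\to\rho^2$, the lower local dimension of $\mu$ is everywhere at least $\alpha/(\rho(\rho+1))$. Its upper local dimension is everywhere at least $\alpha\rho/(\rho+1)$. Projection does not increase dimension, so
\[
\dim_H(K\cap\ell)\ge\frac{\alpha}{\rho(\rho+1)},\qquad
\dim_P(K\cap\ell)\ge\frac{\alpha\rho}{\rho+1}.
\]
For $\ell_1$, take $g$ so large that $\theta_0^{-1/g}$ is close to one. For $\ell_2$, take $g=1$, so that $\rho/(\rho+1)=1/(1+\theta)$. Then take $j$ large enough for both choices.
\end{proof}

Together with Marstrand's slicing theorem, this shows that (\ref{UH}) is asymptotically attained for every possible triple $(a,b,\dim_HK)$ with $a+b>1$. If $a+b\le1$, its right side is zero. In terms of the dimension of $K$ alone, the answer is as follows.

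\begin{corollary}\label{universal}
Define
\[
\Phi(d)=\begin{cases}
0&\text{if }0\le d\le1/2,\\
d-1/2&\text{if }1/2\le d\le1,\\
1/2&\text{if }1\le d\le3/2,\\
d-1&\text{if }3/2\le d\le2.
\end{cases}
\]
Then $\dim_H(K\cap\ell)\le\Phi(\dim_HK)$ for every subshift $X$ and every oblique line $\ell$. Any continuous function $[0,2]\to[0,\infty)$ that gives such a bound for all Bedford--McMullen carpets with $\theta$ irrational is at least $\Phi$. In particular, (\ref{QH}) holds whenever $\dim_HK\notin(1/2,3/2)$, and the dimensions of the carpets for which it fails are dense in $(1/2,3/2)$.
\end{corollary}

\begin{proof}
Both $a$ and $b$ are at most $\min\{1,\dim_HK\}$, so (\ref{UH}) gives the bound. For $d_0\in(1/2,2]$, apply Theorem \ref{sharp} with $a_0=b_0=\min\{1,d_0\}$. It gives carpets of dimension tending to $d_0$ with slices of dimension at least $\min\{1,d_0\}-1/2-o(1)$. This is $\Phi(d_0)-o(1)$ when $d_0\le3/2$. When $d_0>3/2$, apply Marstrand's slicing theorem to the same carpets. The last assertion follows because $\Phi(d)>\max\{0,d-1\}$ exactly when $1/2<d<3/2$.
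\end{proof}

\section{Examples}

In the first two examples the digit set is
\[
\Gamma=\{(0,y):0\le y<m\}\cup\{(1,0)\}.
\]
A point belongs to $K$ if its horizontal digits are $0$ or $1$ and its vertical digit is $0$ wherever the horizontal digit is $1$. By Theorem \ref{known},
\[
\dim_HK=\log_m(m-1+2^\theta),\qquad\dim_BK=1+\log_n(1+1/m).
\]
For $I\subset\N$ let $E_I=\{\sum_{i\in I}x_in^{-i}:x_i\in\{0,1\}\}$. The Hausdorff dimension of $E_I$ is $\log_n2$ times the lower density of $I$, and its upper box dimension is $\log_n2$ times the upper density (see Chapter 1 of \cite{BP}).

\begin{example}\label{seven}(A carpet with seven digits and a large diagonal slice)
Let $m=6$ and $n=12$. Then $\dim_HK-1<0.058$ and $\dim_BK-1<0.063$. Put $u_r=(11/4)^r$, $I_r=(u_r,\,11u_r/8]\cap\N$ and $I=\bigcup_{r\ge r_0}I_r$, with $r_0$ large.

Let $x\in E_I$, and let $x^{(r)}$ be the part of $x$ coming from $I_r$. Since $12^8>6^{11}$, we have $x^{(r)}<\frac{12}{11}12^{-u_r}<6^{-11u_r/8}$. Since $12$ divides $6^2$, the number $x^{(r)}$ has a base $6$ expansion that ends by position $u_{r+1}$. Its nonzero digits therefore lie in $(11u_r/8,\,u_{r+1}]$. These ranges are disjoint from each other and from $I$, so $(x,x)\in K$.

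The lower and upper densities of $I$ are $3/14$ and $3/7$. Hence the diagonal $\ell$ satisfies
\[
\dim_H(K\cap\ell)\ge\tfrac3{14}\log_{12}2>0.059,\qquad
\ubd(K\cap\ell)\ge\tfrac37\log_{12}2>0.119 .
\]
Both (\ref{QH}) and (\ref{QB}) fail.
\end{example}

\begin{example}\label{coprime}(Coprime exponents)
The failure does not depend on common factors of $m$ and $n$. Let $L>(1+\theta)/\theta^2$, $u_r=\lceil L^r\rceil$ and $l_r=\lceil\theta u_r\rceil+1$. Put $I_r=(l_r,u_r]\cap\N$ and $I=\bigcup_{r\ge r_0}I_r$, with $r_0$ large. The choice of $L$ gives $n^{u_{r-1}}m^{-l_r}=o(m^{-u_{r-1}})$. By nested intervals, there are $t\in[1,2]$ and $t_r\in n^{u_{r-1}}m^{-l_r}\Z$ such that $0\le t-t_r\le m^{-u_r}/2$ for all $r\ge r_0$.

Let $x\in E_I$ and $r\ge r_0$. Write $x=x'+x''$, where $x'$ comes from the positions before $I_r$. Then $t_rx'\in m^{-l_r}\Z$ and $0\le x''\le m^{-u_r}/6$. Thus $tx\in m^{-l_r}\Z+[0,m^{-u_r})$, and the base $m$ digits of $tx$ vanish on $I_r$. It follows that $(x,tx)\in K$.

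The lower density of $I$ is $(1-\theta)/(\theta(L-1))$, and $\dim_HK-1\le\theta/(m\ln m)=1/(m\ln n)$. Taking $L$ close to $(1+\theta)/\theta^2$, we see that (\ref{QH}) fails whenever
\[
\frac{\theta(1-\theta)}{1+\theta-\theta^2}\,m\ln2>1 .
\]
This holds, for instance, when $m=8$ and $n=65$.
\end{example}

\begin{example}(Box dimension less than one)
Apply Theorem \ref{sharp} with $\theta_0=1/2$ and $a_0=b_0=d_0=3/5$. We obtain carpets with box dimension close to $9/10$ and with an oblique slice of Hausdorff dimension close to $1/10$. For these carpets, the right sides of (\ref{QH}) and (\ref{QB}) are zero.
\end{example}

\begin{example}(Rows of unequal size for which (\ref{QH}) holds)
Let $m=2$ and $n=3$, with two digits in one row and one digit in the other. Then $\dim_HK=\log_2(1+2^\theta)\approx1.350$ and $(a+b-1)/2=\theta/2\approx0.315$. By Theorem \ref{upper}, every oblique line satisfies $\dim_H(K\cap\ell)\le\dim_HK-1\approx0.350$. Marstrand's slicing theorem shows that this is optimal. The bound (\ref{AW}) is approximately $0.522$.
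\end{example}

\section{Problems}

Theorem \ref{sharp} is asymptotic: it varies the exponents and the digits. For a fixed carpet with $a+b-1>2\max\{0,\dim_HK-1\}$, we do not determine the supremum of $\dim_H(K\cap\ell)$ over oblique lines. What is this supremum, and can it approach $(a+b-1)/2$ when $m$ and $n$ are coprime? All our large slices have slopes that are arithmetically special with respect to $m$ and $n$. Is it true that, for Lebesgue almost every $t$, inequality (\ref{QH}) holds for all lines of slope $t$?

\end{document}
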